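\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Num}[Thm]{}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\emptyset}{\varnothing}
\newcommand{\hd}{\operatorname{hd}}
\newcommand{\gdim}{\operatorname{gdim}}
\begin{document}

\title{\bf On the homotopy types of open sets\\ in CAT$(\kappa)$ spaces and euclidean buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every open subset of an $n$-dimensional CAT$(0)$ space, $n\geq1$, is homotopy equivalent to a simplicial complex of dimension at most $n-1$. Every such complex occurs, already in a euclidean building. In particular, open subsets of $2$-dimensional CAT$(0)$ spaces have free fundamental groups. The bound holds more generally in open balls of radius $D_\kappa$ in CAT$(\kappa)$ spaces, and it needs neither completeness nor separability. It follows that an $n$-dimensional space with curvature bounded above has the homotopy type of a complex of dimension at most $n$, also for $n=2$. The proof combines Morse theory for finitely many convex functions with an exhaustion argument.
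\end{abstract}

Put $D_\kappa=\pi/\sqrt\kappa$ if $\kappa>0$ and $D_\kappa=\infty$ otherwise. Our CAT$(\kappa)$ spaces need not be complete. The \emph{geometric dimension} $\gdim(X)$ of a space with curvature bounded above is the supremum of the covering dimensions of its compact subsets. Kleiner \cite{Kl} gives several other descriptions of this number.

Kramer \cite[Thm.~B]{Kr} proved that the nonempty open subsets of a euclidean building with $n$-dimensional apartments are $n$-dimensional absolute neighborhood retracts (ANRs). Using Wall's work \cite{Wall}, he concluded that they have the homotopy types of complexes of dimension at most $\max\{3,n\}$; see \cite[8.1]{Kr}. We find the optimal bound and prove it for CAT$(\kappa)$ spaces in general. Throughout, $n\geq1$ is an integer.

\medskip\noindent
\textbf{Theorem A}
{\em Let $X$ be a CAT$(\kappa)$ space with $\gdim(X)\leq n$ and let $o\in X$. Every open subset of the open ball $B_{D_\kappa}(o)$ is homotopy equivalent to a simplicial complex of dimension at most $n-1$.}

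\medskip\noindent
For $\kappa\leq0$ this applies to all open subsets of $X$. For $\kappa>0$ the round $n$-sphere shows that the open ball cannot be replaced by the closed one. The bound $n-1$ is attained in every CAT$(0)$ space of geometric dimension $n$; see \ref{Dim}. It is also the only general restriction on the homotopy type.

\medskip\noindent
\textbf{Theorem B}
{\em The following three classes of spaces represent the same homotopy types:
\begin{enumerate}
\item[(1)] open subsets of euclidean buildings with $n$-dimensional apartments;
\item[(2)] open subsets of CAT$(0)$ spaces of geometric dimension at most $n$;
\item[(3)] simplicial complexes of dimension at most $n-1$.
\end{enumerate}}

\noindent
Gluing small balls together, we obtain a global result.

\medskip\noindent
\textbf{Theorem C}
{\em Let $X$ be a metric space with curvature bounded above and $\gdim(X)\leq n$, and let $U\subseteq X$ be open. There is a CW pair $(Q,P)$ of dimension at most $n$ and a map $(Q,P)\to(X,U)$ such that $Q\to X$ and $P\to U$ are homotopy equivalences.}

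\medskip
The closest earlier work is due to Lytchak \cite{Ly}. He proved Kleiner's conjecture that the covering dimension $\dim(X)$ equals $\gdim(X)$, by showing that $H_n(X,U)$ is free abelian. This extends the bound $\max\{3,n\}$ from buildings to spaces with curvature bounded above, and it gives the consequences of Theorems A and C for integral homology. We do not use his theorems, and we recover them in \ref{Dim}. It follows from work of Lytchak and Stadler \cite{LS} that open subsets of $2$-dimensional CAT$(0)$ spaces are aspherical. By Theorem~A they are homotopy equivalent to graphs. For smooth manifolds, Theorem~A is a case of Whitehead's theorem on open manifolds \cite{Wh}.

Theorem~A is not a consequence of $X$ being an $n$-dimensional absolute retract. Sklyarenko's $2$-dimensional compact absolute retract has an open subset with fundamental group $\mathbb Z[1/2]$; see \cite[Sec.~3]{Ly}. Moreover, cohomological conditions do not suffice to produce $2$-complexes, since Wall's D$(2)$ problem and the Eilenberg--Ganea conjecture now have counterexamples \cite{O1,O2,Iv2}. We therefore construct the cells directly.

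\medskip\noindent\textbf{Outline of the paper.}\\
Section~1 provides convex functions and Helly's theorem, which is the only way the dimension enters the proof of Theorem~A. Section~2 proves a Morse lemma for finite unions of convex sets. It adapts Wegner's sweeping argument \cite{Weg}; see \cite{AB,BE} for related uses of discrete Morse theory. In Section~3 we exhaust an open set by such unions, in such a way that no step requires an $n$-cell. Section~4 removes the restrictions on the radius and on separability and proves Theorem~A. Theorems B and C follow in Section~5. The standard homotopy theory that we need is collected in the Appendix.

\section{Convex sets and convex functions}

We refer to \cite{BH} for the basic geometry. We write $B_r(x)$ and $\bar B_r(x)$ for open and closed balls, and $N_r(Z)$ for the open $r$-neighborhood of a set $Z$.

\begin{Num}\textbf{Polyconvex sets.}\label{Poly}\\
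A subset of a CAT$(\kappa)$ space is \emph{convex} if it contains the segment $[x,y]$ between any two of its points with $d(x,y)<D_\kappa$. A \emph{polyconvex set} is a finite union of nonempty closed convex sets, called its \emph{pieces}. It is an \emph{$o$-star} if it is nonempty and all pieces contain $o$. Finite unions and intersections of polyconvex sets are polyconvex.

Spaces with curvature bounded above are ANRs \cite[3.2]{Kr}, so convex sets are ANRs. A union of two closed ANRs whose intersection is an ANR is again an ANR, and so is an open subset of an ANR \cite{Hu}. By induction on the number of pieces, the intersection of a polyconvex set with an open set is an ANR.
\end{Num}

\begin{Num}\textbf{Small spaces.}\\
We call a complete CAT$(1)$ space $X$ \emph{small} if $X=\bar B_r(c)$ for some $c\in X$ and $r<\pi/2$. In a complete CAT$(\kappa)$ space, every closed ball of radius less than $D_\kappa/2$ is convex and becomes small after rescaling. In a small space, geodesics are unique and vary continuously, so nonempty convex sets and $o$-stars are contractible.

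Let $X$ be small. A function $f:X\to\mathbb R$ is \emph{strongly convex} if it is bounded and continuous, and if there is a $\lambda>0$ such that
\[
f(z)\leq\tfrac12(f(x)+f(y))-\lambda d(x,y)^2
\]
whenever $z$ is the midpoint of $[x,y]$. This property, with the same $\lambda$, is preserved by finite maxima and by adding bounded continuous convex functions. Minimizing sequences are Cauchy, so $f$ has a unique minimizer on every nonempty closed convex set. The minimizer $x_f$ on $X$ satisfies
\begin{equation}\label{Growth}
f(x)\geq f(x_f)+2\lambda d(x,x_f)^2.
\end{equation}
In particular, $x_f$ moves little under a uniformly small change of $f$.

Put $w=\cos d(c,\cdot)$. If $z$ is the midpoint of $[x,y]$ and $\gamma=\cos(d(x,y)/2)$, then comparison with the sphere gives
\begin{equation}\label{Cos}
\gamma\,w(z)\geq\tfrac12(w(x)+w(y)).
\end{equation}
Since $w\geq\cos r>0$, the function $q=-w$ is strongly convex. Its values lie in $[-1,0]$.
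\end{Num}

In positive curvature, the distance to a convex set need not be convex. The following substitute is modeled on a function of Kendall \cite{Ken}.

\begin{Lem}\label{U}
Let $K$ be a nonempty closed convex subset of a small space. There is a bounded continuous convex function $u_K\geq0$ which vanishes on $K$ and is bounded away from $0$ outside $N_\eps(K)$, for every $\eps>0$.
\end{Lem}
\begin{proof}
Put $v(x)=\sin\min\{d(x,K),\pi/2\}$, choose $b>1/\cos r$, and let
\[
u_K=\frac{v^b}{(w-1/b)^{b-1}}\geq v^b.
\]
Only convexity needs proof. Let $x,y,z,\gamma$ be as in (\ref{Cos}), and let $\bar v,\bar w$ be the averages of the values of $v,w$ at $x$ and $y$. The euclidean cone over $X$ is CAT$(0)$ by \cite[II.3.14]{BH}. The cone over $K$ is a convex subset of it, at distance $tv(x)$ from the point $(t,x)$. The midpoint of $(1,x)$ and $(1,y)$ is $(\gamma,z)$. Hence $\gamma v(z)\leq\bar v$.

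By (\ref{Cos}) we have $\bar w\leq\gamma$. The function $t\mapsto t(\bar w-t/b)^{b-1}$ has derivative $(\bar w-t/b)^{b-2}(\bar w-t)\leq0$ on $[\gamma,1]$. Therefore
\[
u_K(z)\leq\frac{\bar v^b}{\gamma(\bar w-\gamma/b)^{b-1}}
\leq\frac{\bar v^b}{(\bar w-1/b)^{b-1}}
\leq\tfrac12(u_K(x)+u_K(y)).
\]
The last step uses the convexity of $(s,t)\mapsto s^b/t^{b-1}$ for $s\geq0$, $t>0$.
\end{proof}

\begin{Lem}\label{Penalty}
Let $F_0\leq F_1\leq\cdots$ be strongly convex functions on a small space, with a common constant $\lambda$. Let $K$ be a closed convex set such that $F_\nu=F_0$ on $K$ and $F_\nu\to\infty$ pointwise outside $K$. Then $\min F_\nu$ increases to $\min_KF_0$, where $\min_\emptyset=\infty$. If $K\neq\emptyset$, the minimizers $x_\nu$ of $F_\nu$ converge to the minimizer of $F_0$ on $K$.
\end{Lem}
\begin{proof}
The numbers $m_\nu=\min F_\nu$ increase to a limit $m\leq\min_KF_0$. We may assume that $m<\infty$. For $\mu\leq\nu$, (\ref{Growth}) gives $m_\nu\geq F_\mu(x_\nu)\geq m_\mu+2\lambda d(x_\mu,x_\nu)^2$. So the $x_\nu$ converge to a point $x$, and $F_\mu(x)\leq m$ for all $\mu$. Thus $x\in K$ and $F_0(x)=m=\min_KF_0$.
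\end{proof}

\begin{Num}\textbf{The Helly property.}\\
We say that a complete CAT$(\kappa)$ space has property $(H_n)$ if the following holds in each closed ball of radius less than $D_\kappa/2$: every finite family of closed convex sets with empty intersection has a subfamily of at most $n+1$ sets with empty intersection. This property passes to closed convex subspaces.

Ivanov \cite[Thm.~1.1]{Iv1} proved the same intersection property for arbitrary convex sets, in any space with unique, continuously varying geodesics whose compact subsets have dimension at most $n$. See also \cite[5.3]{Kl}.
\end{Num}

\begin{Lem}\label{Helly}
The completion of a CAT$(\kappa)$ space $X$ with $\gdim(X)\leq n$ has property $(H_n)$.
\end{Lem}
\begin{proof}
The completion is CAT$(\kappa)$ by \cite[II.3.11]{BH}. Let $G$ be a closed ball in it, of positive radius less than $D_\kappa/2$, rescaled to be small. Let $K_1,\ldots,K_l\subseteq G$ be nonempty closed convex sets with empty intersection. Applying \ref{Penalty} to $q+\nu\sum u_{K_i}$, we see that $\inf\sum u_{K_i}>0$. So for small $\eps>0$, the relatively open convex sets $C_i=\{u_{K_i}<\eps\}$ have empty intersection. By Ivanov's theorem in the convex set $G\cap X$, some at most $n+1$ of the $C_i$ have no common point in $G\cap X$. Since $G\cap X$ is dense in $G$, they have no common point in $G$.
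\end{proof}

\section{A Morse lemma}

In this section and the next, $X$ is a small space with property $(H_n)$.

\begin{Num}\textbf{Relative homotopy dimension.}\\
For topological spaces $A\subseteq A'$ we write $\hd(A',A)\leq k$ if there is a CW pair $(Q,P)$ whose cells outside $P$ have dimension at most $k$, together with a map $(Q,P)\to(A',A)$ such that $Q\to A'$ and $P\to A$ are weak equivalences. This relation is transitive and satisfies excision; see \ref{HD}.
\end{Num}

We first discuss bases, in the sense of abstract linear programming \cite{SW}. Let $(g_i)_{i\in S}$ be finitely many strongly convex functions. For $\emptyset\neq\sigma\subseteq S$, let $m(\sigma)$ be the minimum and $x(\sigma)$ the minimizer of $\max_{i\in\sigma}g_i$. Put $m(\emptyset)=-\infty$. A nonempty set $B\subseteq S$ is a \emph{basis} if $m(B\setminus i)<m(B)$ for all $i\in B$. Every nonempty $\sigma$ contains a basis with the same value of $m$.

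\begin{Lem}\label{Bases}
Every basis $B$ has at most $n+1$ elements, and $g_i(x(B))=m(B)$ for all $i\in B$. After subtracting suitable arbitrarily small positive constants from the $g_i$, we have for every basis $B$
\[
\{\sigma\mid m(\sigma)=m(B)\}=\{\sigma\mid B\subseteq\sigma\subseteq T\},
\quad\text{where }T=\{i\mid g_i(x(B))\leq m(B)\}.
\]
\end{Lem}
\begin{proof}
Choose $t<m(B)$ with $t\geq m(B\setminus i)$ for all $i\in B$. The sets $\{g_i\leq t\}$, $i\in B$, have no common point, but every proper subfamily has one. Hence $|B|\leq n+1$.

Let $i\in B$ and $|B|\geq2$. If we move from $x(B)$ slightly towards $x(B\setminus i)$, all $g_j$ with $j\in B\setminus i$ become smaller than $m(B)$. This shows that $g_i(x(B))=m(B)$. It also shows that subtracting a positive constant from $g_i$ strictly lowers $m(B)$. Both facts are obvious if $|B|=1$.

Now consider the functions $g_i-r_i$ for $r\in\mathbb R^S$. The numbers $m(\sigma)$ are continuous in $r$. For $B\neq B'$, let $R$ be the set of all $r$ for which $B$ and $B'$ are bases with $m(B)=m(B')$. It is closed in an open set. It has no interior points: if, say, $i\in B\setminus B'$, then increasing $r_i$ lowers $m(B)$ and does not change $m(B')$. So $R$ is nowhere dense, and we can arrange that distinct bases have distinct values.

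Then $m(\sigma)=m(B)$ implies $B\subseteq\sigma$. It follows that $x(\sigma)$ minimizes $\max_{i\in B}g_i$, so $x(\sigma)=x(B)$ and $\sigma\subseteq T$. The converse is clear.
\end{proof}

\begin{Num}\textbf{Critical points.}\label{Crit}\\
Let $Y$ be a polyconvex set with pieces $K_j$, $j\in J$, where $J$ may be empty. Let $(f_i)_{i\in I}$ be a finite nonempty family of strongly convex functions and put $\phi=\min_if_i$. We call $x\in X$ \emph{regular} for these data if there is a point $y\in X$ such that
\begin{enumerate}
\item[(1)] $y\in K_j$ for every $j\in J$ with $x\in K_j$, and
\item[(2)] $f_i(y)<f_i(x)$ for every $i\in I$ with $f_i(x)=\phi(x)$.
\end{enumerate}
Otherwise $x$ is \emph{critical}. A critical point minimizes the maximum of the functions in (2) on the intersection of the pieces in (1). Hence there are only finitely many critical points.
\end{Num}

\begin{Prop}[The Morse Lemma]\label{Morse}
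Let $Y$ and $\phi$ be as in \ref{Crit}, let $s\in\mathbb R$ and put $E=Y\cup\{\phi\leq s\}$. If a polyconvex set $W$ contains no critical point $x$ with $\phi(x)>s$, then
\[
\hd(W,W\cap E)\leq n-1.
\]
\end{Prop}
\begin{proof}
Let $K_j$, $j\in J'$, be the pieces of $W$, and let $S$ be the disjoint union of $I$, $J$ and $J'$. For $\sigma\subseteq S$ put $K_\sigma=\bigcap_{j\in\sigma\setminus I}K_j$, which is $X$ if $\sigma\subseteq I$. Choose $M>|s|$ with $|f_i|<M$ for all $i\in I$.

\medskip\emph{Step 1. General position.}
For $\nu\in\mathbb N$ put
\[
g_i=f_i\quad(i\in I),\qquad g_j=\nu u_{K_j}+q-M\quad(j\in J\cup J').
\]
On $K_j$ we have $g_j=q-M\leq-M$. So for $\sigma\neq\emptyset$, the restriction of $\max_{i\in\sigma}g_i$ to $K_\sigma$ does not depend on $\nu$. It equals $\max_{i\in\sigma\cap I}f_i$ if $\sigma$ meets $I$, and it is less than $s$ otherwise. Let $m_\infty(\sigma)$ be its minimum and $x_\infty(\sigma)$ its minimizer, with $m_\infty(\sigma)=\infty$ if $K_\sigma=\emptyset$.

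By \ref{Penalty}, $m(\sigma)$ increases to $m_\infty(\sigma)$ as $\nu\to\infty$, and $x(\sigma)\to x_\infty(\sigma)$ if $K_\sigma\neq\emptyset$. We fix $\nu$ so large that the following hold for all nonempty $\sigma$.
\begin{enumerate}
\item[(a)] We have $m(\sigma)\leq s$ if and only if $m_\infty(\sigma)\leq s$. We have $m(\sigma)\leq M$ if and only if $K_\sigma\neq\emptyset$.
\item[(b)] If $K_\sigma\neq\emptyset$, $i\in I$ and $f_i(x_\infty(\sigma))<m_\infty(\sigma)$, then $g_i(x(\sigma))<m(\sigma)$.
\item[(c)] If $K_\sigma\neq\emptyset$, $j\in J'$ and $x_\infty(\sigma)\notin K_j$, then $g_j(x(\sigma))>M$.
\end{enumerate}
These properties persist if we subtract sufficiently small positive constants from the $g_i$, $i\in S$, leaving $f_i$, $m_\infty$ and $x_\infty$ unchanged. So we may assume that the last assertion of \ref{Bases} holds as well.

\medskip\emph{Step 2. A cell complex.}
Call $\sigma\subseteq S$ \emph{mixed} if it meets both $I\cup J$ and $J'$. The mixed sets index the faces
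\[
\Delta^{\sigma\cap(I\cup J)}\times\Delta^{\sigma\cap J'}\subseteq\Delta^{I\cup J}\times\Delta^{J'}
\]
of a product of two simplices. The face $\sigma$ has dimension $|\sigma|-2$. Let $P_t$ be the subcomplex of all faces with $m(\sigma)\leq t$.

Let $t\in\{s,M\}$. Put $C_a=\{f_a\leq t\}$ for $a\in I$ and $C_a=K_a$ for $a\in J$. The closed convex sets $C_a\cap K_j$, for $(a,j)\in(I\cup J)\times J'$, have union $W\cap E$ if $t=s$ and union $W$ if $t=M$. By (a), some of these sets have a common point if and only if the set $\sigma$ of all indices involved satisfies $m(\sigma)\leq t$. The open stars of the vertices $(a,j)$ in $P_t$ have the same intersection pattern, where a vertex not in $P_t$ has empty star. Their nonempty intersections are open stars of faces, and thus contractible. By the Nerve Theorem \ref{Nerve}, it suffices to show that $\hd(P_M,P_s)\leq n-1$.

\medskip\emph{Step 3. Passing a value of $m$.}
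Let $B$ be a basis with $s<m(B)\leq M$, and let $T$ be as in \ref{Bases}. The faces which appear at time $m(B)$ are the mixed sets $\sigma$ with $B\subseteq\sigma\subseteq T$. By (a) we have $s<m_\infty(B)<\infty$, so $B$ meets $I$. If $T$ does not meet $J'$, there is no new face. If $B=T$ meets $J'$, there is exactly one, and its dimension is $|B|-2\leq n-1$.

Suppose now that $T$ meets $J'$ and $B\neq T$. We claim that there is an $e\in T\setminus B$ such that, for $B\subseteq\sigma\subseteq T\setminus e$, the set $\sigma$ is mixed if and only if $\sigma\cup e$ is mixed. If $B$ meets $J'$, any $e$ will do. Otherwise it suffices to find $e$ in $I$. The point $x=x_\infty(B)$ lies in $W$ by (c), and it minimizes $\max_{i\in B\cap I}f_i$ on $K_B$. If $\phi(x)=m_\infty(B)$, then $f_i(x)=\phi(x)$ for all $i\in B\cap I$. As $B\subseteq I\cup J$, the point $x$ would then be critical with $\phi(x)>s$, contrary to our assumption. So $f_e(x)<m_\infty(B)$ for some $e\in I$. By (b) we have $g_e(x(B))<m(B)$, whence $e\in T\setminus B$ by \ref{Bases}. This proves the claim.

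The new faces thus come in pairs $(\sigma,\sigma\cup e)$. We add these pairs in order of increasing $|\sigma|$. A facet of $\sigma\cup e$ other than $\sigma$ has the form $(\sigma\setminus i)\cup e$. It is old if $i\in B$, and it belongs to an earlier pair if $i\notin B$. So adding a pair is an elementary expansion and does not change the homotopy type. The result follows from \ref{HD}(1).
\end{proof}

\section{Runge sets}

Let $U\subseteq X$ be open. In analogy with Runge domains in complex analysis, we call a polyconvex set $E\subseteq X$ \emph{Runge in $U$} if
\[
\hd(W,W\cap E)\leq n-1\quad\text{for every polyconvex set }W\subseteq U.
\]
We do not require that $E\subseteq U$. If $E$ and $E'$ are Runge in $U$, then so is $E\cap E'$, as one sees from the chain $W\cap E\cap E'\subseteq W\cap E\subseteq W$. The next three lemmas construct Runge sets.

\begin{Lem}\label{Star}
Every $o$-star $Y$ is Runge in $X$.
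\end{Lem}
\begin{proof}
Let $W$ be polyconvex. Put $f=\nu u_{\{o\}}+q-q(o)$ and $C=\{f\leq0\}$. For large $\nu$, the set $C$ meets only those pieces of $W$ which contain $o$. Then $W\cap C$ and $W\cap C\cap Y$ are both empty or both $o$-stars, so the inclusion between them is a homotopy equivalence. By excision, $\hd(W\cap(Y\cup C),W\cap Y)\leq n-1$. Every point $x$ with $f(x)>0$ is regular for $Y$ and $f$, with $y=o$. Hence $\hd(W,W\cap(Y\cup C))\leq n-1$ by \ref{Morse}.
\end{proof}

\begin{Lem}\label{Puncture}
Let $Y$ and $V\neq\emptyset$ be polyconvex and let $p\notin V$. There is a polyconvex set $G\supseteq V$ with $p\notin G$ such that $Y\cup G$ is Runge in $X\setminus p$.
\end{Lem}
\begin{proof}
Let $C_i$, $i\in I$, be the pieces of $Y$ and of $V$ which do not contain $p$. Let $Y'\subseteq Y$ be the union of the remaining pieces. Choose $0<\eps<\min_iu_{C_i}(p)$ and put
\[
f_i=u_{C_i}-u_{C_i}(p)+\eps(q-q(p)),\qquad\phi=\min_if_i.
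\]
Then $f_i(p)=0$ and $\sup_{C_i}f_i<0$. A point $x\neq p$ with $\phi(x)\geq0$ is regular for $Y'$ and the $f_i$, since the midpoint $y$ of $[x,p]$ satisfies $f_i(y)<f_i(x)/2\leq f_i(x)$.

Choose $s<0$ larger than all $\sup_{C_i}f_i$ and larger than the finitely many negative values of $\phi$ at critical points. The set $G=\{\phi\leq s\}$ contains all $C_i$ but not $p$. No point other than $p$ is critical with $\phi>s$. By \ref{Morse}, $Y\cup G=Y'\cup G$ is Runge in $X\setminus p$.
\end{proof}

This lemma removes a neighborhood of one point of $X\setminus U$, and we can intersect only finitely many Runge sets. Since $X$ need not be locally compact, we must first reduce the part of $X\setminus U$ that matters to a compact set. The set $Z$ below is a relative of Kleiner's barycentric simplices \cite{Kl}.

\begin{Lem}\label{Core}
Let $Y$ be an $o$-star, let $h_1,\ldots,h_k$ be strongly convex, $k\geq1$, and put $H=\bigcup_i\{h_i\leq0\}$. There is a compact set $Z$ with the following property. For every $\eps>0$ there is a polyconvex set $G$ with $H\subseteq G\subseteq H\cup N_\eps(Z)$ such that $Y\cup G$ is Runge in $X$.
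\end{Lem}
\begin{proof}
Let $K_j$ be the pieces of $Y$ and put $u_j=u_{K_j}$. Let $\lambda$ be a common convexity constant and $M$ a common bound for the absolute values of the $h_i$. We say that $y$ \emph{improves} $x$ if
\[
h_i(y)<h_i(x)\text{ for all }i\quad\text{and}\quad u_j(y)\leq u_j(x)\text{ for all }j.
\]
Let $Z$ be the set of points which cannot be improved.

\medskip\emph{Claim 1. The set $Z$ is compact.}

For $0<\theta<1$ let $y^\theta\in[y,o]$ be the point at distance $\theta d(y,o)$ from $y$. Since $u_j(o)=0$, convexity gives
\begin{equation}\label{Theta}
u_j(y^\theta)\leq(1-\theta)u_j(y),\qquad h_i(y^\theta)\leq h_i(y)+2M\theta.
\end{equation}
Every sequence in $Z$ has a subsequence $(x_a)$ along which all $h_i$ converge and all $u_j$ are monotone. Fix $\theta$. For sufficiently large $a$ and all $b\geq a$ we have $(1-\theta)u_j(x_b)\leq u_j(x_a)$, since each of these sequences is nonincreasing or has a positive limit. Let $y$ be the midpoint of $[x_a,x_b]$. Then $u_j(y^\theta)\leq u_j(x_a)$ for all $j$. As $y^\theta$ does not improve $x_a$, there is an $i$ with
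\[
h_i(x_a)\leq h_i(y^\theta)\leq\tfrac12(h_i(x_a)+h_i(x_b))-\lambda d(x_a,x_b)^2+2M\theta.
\]
Since $\theta$ was arbitrary, $(x_a)$ is a Cauchy sequence. Let $x$ be its limit. For fixed $\theta$ and large $a$ we have $(1-\theta)u_j(x)\leq u_j(x_a)$. If a point $y$ improved $x$, then by (\ref{Theta}) the point $y^\theta$ would improve $x_a$, for small $\theta$ and large $a$. So $x\in Z$.

\medskip\emph{Claim 2. For $z\in Z$ there is a strongly convex function $f_z$ with $f_z(z)<0$ and $\{f_z\leq0\}\subseteq B_\eps(z)$, such that $f_z(y)<f_z(x)$ whenever $y$ improves $x$.}

Put $\delta=\lambda\eps^2/2$ and
\[
F_\nu=\max_i\,(h_i-h_i(z))+\nu\sum_j\max\{0,u_j-u_j(z)\}.
\]
Since $z$ cannot be improved, the minimum of $F_0$ on $\bigcap_j\{u_j\leq u_j(z)\}$ is $F_0(z)=0$. By \ref{Penalty} there is a $\nu$ with $F_\nu\geq-\delta$. If $F_\nu(x)\leq\delta$, then evaluating $F_\nu$ at the midpoint of $[x,z]$ gives $\lambda d(x,z)^2\leq3\delta/2$, so $d(x,z)<\eps$. Thus $f_z=F_\nu-\delta$ has the required properties.

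\medskip
Finitely many of the open sets $\{f_z<0\}$ cover $Z$. Let $\phi$ be the minimum of these $f_z$ and of $h_1,\ldots,h_k$, and put $G=\{\phi\leq0\}$. A point $x$ with $\phi(x)>0$ is not in $Z$, and any point which improves $x$ shows that $x$ is regular. By \ref{Morse}, $Y\cup G$ is Runge in $X$.
\end{proof}

We say that $V$ lies \emph{well inside} $U$ if $N_\eps(V)\subseteq U$ for some $\eps>0$.

\begin{Prop}\label{Exhaust}
Let $U\subseteq X$ be open and let $Y$ be an $o$-star. Every nonempty polyconvex set $V$ well inside $U$ is contained in a polyconvex set $V'$ well inside $U$ such that $Y\cup V'$ is Runge in $U$.
\end{Prop}
\begin{proof}
Let $C_i$ be the pieces of $V$ and put $h_i=u_{C_i}+\eta q$. Then $C_i\subseteq\{h_i\leq0\}\subseteq\{u_{C_i}\leq\eta\}$. So for small $\eta>0$, the set $H=\bigcup_i\{h_i\leq0\}$ contains $V$ and lies well inside $U$. Let $Z$ be the compact set from \ref{Core}.

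For each $p\in Z\setminus U$ choose $G_p\supseteq V$ as in \ref{Puncture}, and $\rho_p>0$ with $B_{2\rho_p}(p)\cap G_p=\emptyset$. There is a finite set $F\subseteq Z\setminus U$ such that the compact set
\[
Z'=Z\setminus\bigcup_{p\in F}B_{\rho_p}(p)
\]
is contained in $U$. Choose $\eps>0$ with $N_{2\eps}(Z')\subseteq U$ and $\eps<\rho_p$ for all $p\in F$. Let $G$ be given by \ref{Core} for this $\eps$, and put
\[
V'=G\cap\bigcap_{p\in F}G_p.
\]
Then $V\subseteq V'\subseteq H\cup N_\eps(Z')$, so $V'$ lies well inside $U$. The set $Y\cup V'$ is the intersection of $Y\cup G$ and the sets $Y\cup G_p$, all of which are Runge in $U$.
\end{proof}

\begin{Cor}\label{Sep}
Suppose that the small space $X$ is separable. If $U\subseteq X$ is open and $Y$ is an $o$-star, then $\hd(U,U\cap Y)\leq n-1$.
\end{Cor}
\begin{proof}
We may assume that $U\neq\emptyset$. Choose closed convex balls $C_1,C_2,\ldots$ well inside $U$ whose interiors cover $U$. By \ref{Star} and \ref{Exhaust} there are polyconvex sets $V_0=\emptyset$ and $V_k\supseteq V_{k-1}\cup C_k$ well inside $U$ such that every $Y\cup V_k$ is Runge in $U$. In particular,
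\[
\hd(V_k,V_k\cap(Y\cup V_{k-1}))\leq n-1.
\]
Put $U_k=U\cap(Y\cup V_k)$. By \ref{Poly} and excision, $\hd(U_k,U_{k-1})\leq n-1$. Every compact subset of $U$ lies in some $U_k$, so \ref{HD}(3) applies.
\end{proof}

\section{The homotopy dimension of open sets}

We now extend \ref{Sep} to large balls and to nonseparable spaces. Both steps add pieces to $Y$, which is why we allowed stars in place of single convex sets. The use of finite unions in an induction over cardinals goes back to Davies \cite{Dav}.

\begin{Num}\textbf{Projections.}\label{Proj}\\
Let $K$ be a nonempty closed convex set in a complete CAT$(\kappa)$ space. Every $x\in N_{D_\kappa/2}(K)$ has a unique nearest point $\pi_K(x)$ in $K$, and $\pi_K$ is continuous. If $y\in K$ and $d(x,y)<D_\kappa/2$, then $d(\pi_K(x),y)\leq d(x,y)$. See \cite[II.2.4, II.2.6]{BH}.

Suppose that another closed convex set $C$ is invariant under $\pi_K$, wherever this map is defined. If $y\in K$ and $d(y,C)<D_\kappa/2$, then $z=\pi_C(y)$ lies in $K$. Indeed, $\pi_K(z)\in C$ is at least as close to $y$ as $z$ is, so $\pi_K(z)=z$.
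\end{Num}

\begin{Thm}\label{Main}
Let $X$ be a complete CAT$(\kappa)$ space with property $(H_n)$. Let $Y\subseteq X$ be an $o$-star and let $U\subseteq B_{D_\kappa}(o)$ be open. Then $\hd(U,U\cap Y)\leq n-1$.
\end{Thm}
\begin{proof}
We use induction on the least cardinality $\mu$ of a dense subset of $X$.

Suppose first that $X$ is separable. Every $x\in U$ lies in the interior of a closed ball of radius less than $D_\kappa/2$ which contains $o$: take the midpoint of $[o,x]$ as the center. Choose such balls $G_1,G_2,\ldots$ whose interiors cover $U$, and put $Y_k=Y\cup G_1\cup\cdots\cup G_k$. After rescaling, $G_k$ is small, and $G_k\cap Y_{k-1}$ is an $o$-star in it. By \ref{Sep} and excision, $\hd(U\cap Y_k,U\cap Y_{k-1})\leq n-1$. Every compact subset of $U$ lies in some $Y_k$, so the assertion follows from \ref{HD}(3).

Now let $\mu$ be uncountable and let $\{x_\alpha\mid\alpha<\mu\}$ be dense. Let $K_j$ be the pieces of $Y$. For $\alpha\leq\mu$, form the smallest set which contains $o$ and all $x_\beta$ with $\beta<\alpha$, and which is closed under the maps $\pi_{K_j}$ and under midpoints of pairs at distance less than $D_\kappa$. Let $X_\alpha$ be its closure. These operations are continuous and have open domains, so $X_\alpha$ is convex and invariant under the $\pi_{K_j}$. We have $X_0=\{o\}$ and $X_\mu=X$. For $\alpha<\mu$, the space $X_\alpha$ has a dense subset of cardinality less than $\mu$. For a limit ordinal $\delta\leq\mu$, the union of the $X_\alpha$ with $\alpha<\delta$ is dense in $X_\delta$.

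Put $U_\alpha=U\cap(Y\cup X_\alpha)$. The induction hypothesis applies to $X_{\alpha+1}$ and the $o$-star $X_{\alpha+1}\cap(Y\cup X_\alpha)$. By excision,
\[
\hd(U_{\alpha+1},U_\alpha)\leq n-1\quad\text{for all }\alpha<\mu.
\]

It remains to check the condition on limit ordinals $\delta$ in \ref{HD}(3). Let $\alpha<\delta$ and let $g:(\mathbb D^l,\partial\mathbb D^l)\to(U_\delta,U_\alpha)$ be a map. The closed sets $A=g^{-1}(X_\delta)$ and $A'=g^{-1}(Y\cup X_\alpha)$ cover the disk $\mathbb D^l$. Since $g(A)$ is compact, there are $0<\eps<D_\kappa/2$ and $\alpha\leq\beta<\delta$ with
\[
N_\eps(g(A))\subseteq U\quad\text{and}\quad g(A)\subseteq N_\eps(X_\beta).
\]
The geodesic homotopy from $g|_A$ to $\pi_{X_\beta}\circ g|_A$ runs in $U\cap X_\delta$. It fixes the points of $X_\alpha$, and by \ref{Proj} it moves points of $K_j$ within $K_j$. So on $A\cap A'$ it runs in $U_\alpha$. As $U_\alpha$ is an ANR, Borsuk's homotopy extension theorem \cite{Hu} extends it from $A\cap A'$ to a homotopy of $g|_{A'}$ in $U_\alpha$. The two homotopies together deform $g$ into $U_\beta$, and they keep $\partial\mathbb D^l\subseteq A'$ in $U_\alpha$.
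\end{proof}

\begin{proof}[Proof of Theorem A]
Write the open set $U$ as a union of open balls $B_r(x)$ with $r<D_\kappa/2$ and $r+d(o,x)<D_\kappa$. Let $\hat U$ be the union of the balls with the same centers and radii in the completion of $X$. Both coverings consist of open convex sets, and by density they have the same nerve. So $U\simeq\hat U$ by \ref{Nerve}.

By \ref{Helly} we may apply \ref{Main} to $\hat U$ and $Y=\{o\}$. As $\hat U\cap Y$ has at most one point, \ref{HD}(1) gives a weak equivalence from a CW complex of dimension at most $n-1$ to $\hat U$. It is a homotopy equivalence, because ANRs have the homotopy types of CW complexes \cite[8.1]{Kr}. Finally, every CW complex is homotopy equivalent to a simplicial complex of the same dimension \cite[2C.5]{Hat}.
\end{proof}

\section{Buildings and spaces with curvature bounded above}

\begin{proof}[Proof of Theorem B]
A euclidean building with $n$-dimensional apartments is a CAT$(0)$ space of geometric dimension $n$; see \cite[Sec.~7]{Kr}. In view of Theorem~A, it remains to realize a given simplicial complex $L$ of dimension at most $n-1$ in such a building.

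For $0\leq k<n$, let $T_k$ be a tree consisting of rays with a common origin: one ray for each $k$-simplex of $L$, and three further rays. The product $X=T_0\times\cdots\times T_{n-1}$ is a euclidean building with $n$-dimensional apartments. For $x\in X$ and a $k$-simplex $a$, let $x_a$ be the distance of the $k$th coordinate of $x$ from the origin if this coordinate lies on the ray $a$, and let $x_a=0$ otherwise. Put
\[
O_a=\{x\in X\mid x_a>2,\text{ and }\{b\mid x_b\geq1\}\text{ is a chain under inclusion}\}.
\]
This set is open, since $\{b\mid x_b\geq1\}$ can only shrink when $x$ moves a little. Finitely many sets $O_a$ have a common point if and only if their indices form a chain. In that case, moving all other coordinates to the origins deforms the intersection onto a product of open rays. By \ref{Nerve}, the open set $\bigcup_aO_a$ is homotopy equivalent to the barycentric subdivision of $L$.
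\end{proof}

\begin{proof}[Proof of Theorem C]
Choose a well-ordered covering of $X$ by open balls $O_\alpha$, each of which is a CAT$(\kappa)$ space of radius less than $D_\kappa/2$, for some $\kappa$. Put $U_\alpha=U\cup\bigcup_{\beta<\alpha}O_\beta$. By Theorem~A, there is a homotopy equivalence from a complex of dimension at most $n-1$ to $O_\alpha\cap U_\alpha$. As $O_\alpha$ is contractible, it extends to a homotopy equivalence from the cone over this complex to $O_\alpha$. Hence $\hd(O_\alpha,O_\alpha\cap U_\alpha)\leq n$, and $\hd(U_{\alpha+1},U_\alpha)\leq n$ by excision. Since the $U_\alpha$ are open, \ref{HD}(3) gives $\hd(X,U)\leq n$. In the same way, $\hd(U,\emptyset)\leq n$. Now \ref{HD}(1) provides the pair $(Q,P)$. The two weak equivalences are homotopy equivalences because $X$ and $U$ are ANRs.
\end{proof}

The first two assertions of the next corollary are Lytchak's theorems \cite{Ly}.

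\begin{Cor}\label{Dim}
Let $X$ have curvature bounded above and $\gdim(X)=n$. Then $H_n(X,U)$ is free abelian for every open set $U$, and $\dim(X)=n$. If $X$ is CAT$(0)$, then some open subset of $X$ is not homotopy equivalent to a complex of dimension less than $n-1$.
\end{Cor}
\begin{proof}
By Theorem~C, $H_n(X,U)$ is a subgroup of a free group of cellular chains. A metric space has covering dimension at most $n$ if and only if all maps from closed subsets to $\mathbb S^n$ extend over the space, and this dimension bound is a local property \cite{Eng}. Let $O\subseteq X$ be a ball as in the previous proof. A map from a closed subset of $O$ to $\mathbb S^n$ extends to an open neighborhood, where it is null-homotopic by Theorem~A. By Borsuk's theorem it extends over $O$. Thus $\dim(X)\leq n$, and the opposite inequality is clear.

The last assertion is trivial for $n=1$. If it failed for some $n\geq2$, the same argument with $\mathbb S^{n-1}$ would give $\dim(X)\leq n-1$.
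\end{proof}

\begin{Cor}
Suppose that a group $\Gamma$ acts isometrically on a CAT$(0)$ space $X$ with $\gdim(X)\leq n$, and that every point has a neighborhood which is disjoint from its translates under $\Gamma\setminus1$. Then there is a $K(\Gamma,1)$ complex of dimension at most $n$.
\end{Cor}
\begin{proof}
The quotient $X/\Gamma$ is locally isometric to its contractible covering space $X$, so Theorem~C applies to it.
\end{proof}

In particular, no counterexample to the Eilenberg--Ganea conjecture acts in this way on a $2$-dimensional CAT$(0)$ space, polyhedral or not.

\section{Appendix}

\begin{Num}\textbf{The Nerve Theorem.}\label{Nerve}\\
Consider an open covering of a metrizable space, or a finite closed covering in which all intersections are ANRs. Suppose that all nonempty finite intersections are contractible. Then the homotopy colimit of the diagram of intersections maps by homotopy equivalences both to the space and to the nerve. These maps commute with inclusions of covered spaces. See \cite[4.G]{Hat} and \cite{BKRR}. The cofibration hypotheses in the closed case hold because closed inclusions of ANRs are cofibrations.

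The relation $\hd(A',A)\leq k$ is invariant under maps of pairs which are weak equivalences on both members, since maps from CW pairs lift through them up to homotopy. It can therefore be checked on the nerves.
\end{Num}

\begin{Lem}\label{HD}
Let $k\geq0$.
\begin{enumerate}
\item[(1)] If $\hd(A',A)\leq k$, then \emph{every} weak equivalence $P\to A$ from a CW complex extends to a weak equivalence $Q\to A'$, where the CW complex $Q$ arises from $P$ by adding cells of dimension at most $k$. In particular, if also $\hd(A'',A')\leq k$, then $\hd(A'',A)\leq k$.
\item[(2)] (Excision) Let $A\cup C$ be metrizable. Suppose that $A$ and $C$ are open in it, or that $A$, $C$ and $A\cap C$ are closed ANRs in it. If $\hd(C,A\cap C)\leq k$, then $\hd(A\cup C,A)\leq k$.
\item[(3)] Let $(A_\alpha)_{\alpha\leq\mu}$ be an increasing chain of spaces with $\hd(A_{\alpha+1},A_\alpha)\leq k$ for all $\alpha<\mu$. Suppose that for every limit ordinal $\delta\leq\mu$ and all $\alpha<\delta$ and $l\geq0$, each map $(\mathbb D^l,\partial\mathbb D^l)\to(A_\delta,A_\alpha)$ is homotopic, as a map of pairs, to a map into some $A_\beta$ with $\beta<\delta$. Then $\hd(A_\mu,A_0)\leq k$.
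\end{enumerate}
\end{Lem}
\begin{proof}
(1) Let $(Q_0,P_0)\to(A',A)$ be as in the definition of $\hd$. The map $P_0\to A$ lifts up to homotopy to a cellular map $e:P_0\to P$. By homotopy extension, we may change the map on $Q_0$ so that $e$ is an exact lift. Put $Q=P\cup_eQ_0$. Since $e$ is a homotopy equivalence, so is $Q_0\to Q$. Hence $Q\to A'$ is a weak equivalence.

(2) Start with $(Q_0,P_0)\to(C,A\cap C)$ and a CW approximation $P\to A$, and form $Q=P\cup_eQ_0$ in the same way. Both $Q$ and $A\cup C$ are homotopy pushouts, and the maps on the three corners are weak equivalences. So $Q\to A\cup C$ is a weak equivalence.

(3) Using (1), we construct an increasing chain of CW complexes $Q_\alpha$ with compatible weak equivalences $Q_\alpha\to A_\alpha$, adding only cells of dimension at most $k$. At a limit ordinal $\delta$ we take the union. The hypothesis implies that $\varinjlim_{\alpha<\delta}\pi_*(A_\alpha)\to\pi_*(A_\delta)$ is bijective, so $Q_\delta\to A_\delta$ is again a weak equivalence.
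\end{proof}

\begin{thebibliography}{99}
\bibitem{AB} K. Adiprasito and B. Benedetti, Collapsibility of CAT(0) spaces, arXiv:1107.5789.
\bibitem{BE} U. Bauer and H. Edelsbrunner, The Morse theory of \v Cech and Delaunay complexes, Trans. Amer. Math. Soc. 369 (2017).
\bibitem{BKRR} U. Bauer, M. Kerber, F. Roll and A. Rolle, A unified view on the functorial nerve theorem and its variations, Expo. Math. 41 (2023).
\bibitem{BH} M. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.
\bibitem{Dav} R. O. Davies, Covering the plane with denumerably many curves, J. London Math. Soc. 38 (1963).
\bibitem{Eng} R. Engelking, \emph{Dimension theory}, North-Holland, 1978.
\bibitem{Hat} A. Hatcher, \emph{Algebraic topology}, Cambridge Univ. Press, 2002.
\bibitem{Hu} S.-T. Hu, \emph{Theory of retracts}, Wayne State Univ. Press, 1965.
\bibitem{Iv1} S. Ivanov, On Helly's theorem in geodesic spaces, arXiv:1401.6654.
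\bibitem{Iv2} S. V. Ivanov, A six-cell counterexample to Wall's D(2) problem and its covers, arXiv:2612.00660.
\bibitem{Ken} W. S. Kendall, Convexity and the hemisphere, J. London Math. Soc. 43 (1991).
\bibitem{Kl} B. Kleiner, The local structure of length spaces with curvature bounded above, Math. Z. 231 (1999).
\bibitem{Kr} L. Kramer, On the local structure and the homology of CAT$(\kappa)$ spaces and euclidean buildings, Adv. Geom. 11 (2011); arXiv:1009.3089.
\bibitem{Ly} A. Lytchak, Dimension of CAT spaces, arXiv:2609.07567.
\bibitem{LS} A. Lytchak and S. Stadler, Curvature bounds of subsets in dimension two, arXiv:2105.00726.
\bibitem{O1} OpenAI, A finitely generated counterexample to the Eilenberg--Ganea conjecture, preprint, 2026, github.com/openai/math.
\bibitem{O2} OpenAI, A counterexample to Wall's D(2) problem, preprint, 2026, github.com/openai/math.
\bibitem{SW} M. Sharir and E. Welzl, A combinatorial bound for linear programming and related problems, STACS 92, Lecture Notes in Comput. Sci. 577, Springer, 1992.
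\bibitem{Wall} C. T. C. Wall, Finiteness conditions for CW-complexes, Ann. of Math. 81 (1965).
\bibitem{Weg} G. Wegner, $d$-collapsing and nerves of families of convex sets, Arch. Math. 26 (1975).
\bibitem{Wh} J. H. C. Whitehead, The immersion of an open 3-manifold in euclidean 3-space, Proc. London Math. Soc. 11 (1961).
\end{thebibliography}

\end{document}
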